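\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large \textbf{ORTHOGONAL AND SEPARATING COORDINATES\\[3pt]
ON SYMMETRIC SPACES}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
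We determine all Riemannian locally symmetric spaces that carry
orthogonal coordinates, and all those on which the geodesic
Hamilton--Jacobi equation admits separation of variables, orthogonal or
not. The former are the local products of real space forms. This answers
a question of Gauduchon and Moroianu, previously settled in rank one.
The latter are the local products of real and complex space forms.
As in Mokhov's work on compatible flat
metrics, the curvature is written in diagonalizing coordinates, and in one case the
geometric hypothesis becomes a reduction of the Lam\'e equations.
\end{abstract}

\section{Introduction. Basic definitions}

All questions below are local. Metrics are smooth and, except in the
final example, positive definite. We put
$R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$ and identify bivectors with
skew-symmetric operators by
$$(x\wedge y)z=\la x,z\ra y-\la y,z\ra x,\qquad
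\la X,x\wedge y\ra=\la Xx,y\ra .$$
The curvature operator is $\cR(x\wedge y)=-R(x,y)$, so that it is the
identity on the unit sphere. Vectors and covectors are identified by the
metric. All summations are written explicitly.

\begin{Def}
Local coordinates $u^1,\dots,u^N$ are called orthogonal if
\begin{equation}\label{diag}
g=\sum_i H_i(u)^2\,(du^i)^2,\qquad H_i>0 .
\end{equation}
\end{Def}

\begin{Def}
Local coordinates $u^1,\dots,u^N$ are called separating if the equation
$\sum_{i,j} g^{ij}\pa_iW\pa_jW={\rm const}$ has a complete integral of
the form $W=\sum_i W_i(u^i;c_1,\dots,c_N)$.
\end{Def}

\begin{Def}[Mokhov \cite{M}]
Two contravariant metrics form a nonsingular pencil if their relative
eigenvalues are distinct and the coefficients $\Gamma^{ij}_k$ and
$R^{ij}_{kl}$ of their nondegenerate linear combinations depend linearly
on the combination.
\end{Def}

A metric with $\nabla R=0$ is called locally symmetric. It is locally a
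product of a flat space and of nonflat irreducible simply connected
symmetric spaces. We call the latter its \emph{factors}. A \emph{real
space form} is a space of constant sectional curvature. A \emph{complex
space form} is a K\"ahler manifold of constant holomorphic sectional
curvature.

Separating coordinates need not be orthogonal, and orthogonal coordinates
need not be separating. There are thus two different existence problems
for locally symmetric spaces, and the purpose of this paper is to solve
both.

\section{Compatible metrics, orthogonal coordinates\\
and separation of variables}

The description of compatible flat metrics in \cite{M} rests on the
following normal form.

\begin{teo}[Mokhov \cite{M}]\label{tM}
Two metrics with distinct relative eigenvalues form a pencil if and only
if, in suitable local coordinates, $g_2^{ij}=g^i(u)\delta^{ij}$ and
$g_1^{ij}=f^i(u^i)g^i(u)\delta^{ij}$.
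\end{teo}

When one of the metrics is positive definite, these coordinates are real.
Mokhov then uses the fact that the curvature of a diagonal metric has no
components with four distinct indices. The remaining components are the
left-hand sides of the Lam\'e equations, so a hypothesis on the curvature
becomes a reduction of these equations. The same classical facts appear below under the
hypothesis $\nabla R=0$.

Orthogonal coordinates exist for every metric in dimension two, and also
in dimension three by a theorem of DeTurck and Yang \cite{DY}. In higher
dimensions the problem is overdetermined. Gauduchon and Moroianu
\cite{GM} proved that $\mathbb CP^k$ and $\mathbb HP^k$, $k\ge2$, have no
orthogonal coordinates, and they raised the question for locally
symmetric spaces in general. The strongest earlier result known to us is
the following.

\begin{teo}[Bolsinov, Dullin, Matveev, Nikolayevsky \cite{BDMN}]
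A symmetric space of rank one has orthogonal coordinates if and only if
its sectional curvature is constant.
\end{teo}

Separable metrics also have a normal form. We shall use it without proof.

\begin{teo}[Benenti \cite{B}, Kalnins and Miller \cite{KM}]\label{tB}
Suppose that a nonflat positive definite metric has separating
coordinates. Then on some open set there are coordinates
$x^1,\dots,x^m,t^1,\dots,t^r$, with conjugate momenta $p_a,q_\alpha$, and
functions $F_1,\dots,F_m$ defined by
\begin{equation}\label{st}
\sum_b\Phi_{ab}(x^a)F_b=p_a^2+
\sum_{\alpha,\beta}C_a^{\alpha\beta}(x^a)q_\alpha q_\beta,
\qquad \det\Phi\ne0,
\end{equation}
such that $F_1$ is the squared length of the momentum.
\end{teo}

Separating coordinates on real space forms are classified; see
\cite{K} and \cite{BKM}. Boyer, Kalnins and Winternitz
\cite{BKW1,BKW2} constructed nonorthogonal separating coordinates on
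$\mathbb CH^k$ and $\mathbb CP^k$. It is shown in \cite{BDMN} that, for
$k\ge2$, every separating system on these spaces has exactly $k$
ignorable variables. To our knowledge, neither existence problem has been
solved for spaces of arbitrary rank. Our results are as follows.

\begin{teo}\label{tA}
For a Riemannian locally symmetric space the following are equivalent:
\begin{itemize}
\item[1)] some open set carries orthogonal coordinates;
\item[2)] on some open set the metric belongs to a nonsingular pencil;
\item[3)] the space is locally a product of real space forms.
\end{itemize}
\end{teo}

\begin{teo}\label{tS}
A Riemannian locally symmetric space has separating coordinates on some
open set if and only if it is locally a product of real and complex space
forms.
\end{teo}

\begin{cor}
An irreducible symmetric space of rank at least two has neither
orthogonal nor separating coordinates on any open set. The same holds for
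its product with any other symmetric space.
\end{cor}

The coordinates are not assumed to respect the product structure.
Theorem \ref{tA} is proved in Sections \ref{s3}--\ref{s5}, and Theorem
\ref{tS} in Sections \ref{s6}--\ref{s8}. The standard facts on symmetric
spaces that we need can be found in \cite{H1,H2}.

\section{The Lam\'e equations and admissible bivectors}\label{s3}

For the metric (\ref{diag}) put $e_i=H_i^{-1}\pa_i$, and for $i\ne k$ put
$$\beta_{ik}=H_i^{-1}\pa_iH_k,\qquad
\gamma_{ik}=H_k^{-1}\beta_{ik}=e_i(\ln H_k).$$
The $\beta_{ik}$ are the rotation coefficients:
$\nabla_{\pa_k}e_i=\beta_{ik}e_k$. Hence, for distinct $i,j,k$,
\begin{equation}\label{curv}
R(\pa_i,\pa_k)e_j=(\pa_i\beta_{jk}-\beta_{ji}\beta_{ik})e_k
-(\pa_k\beta_{ji}-\beta_{jk}\beta_{ki})e_i .
\end{equation}
The $e_k$-component gives the Lam\'e equations with a curvature term,
\begin{equation}\label{lame}
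e_i(\gamma_{jk})+\gamma_{ik}\gamma_{jk}-\gamma_{ji}\gamma_{ik}
=\la R(e_i,e_k)e_j,e_k\ra .
\end{equation}
The absence of components other than $e_i,e_k$ in (\ref{curv}) is the
classical condition that is also used in \cite{GM,BDMN}. We write it as
\begin{equation}\label{wedge}
\cR(e_i\wedge e_k)\wedge e_i\wedge e_k=0 .
\end{equation}
In this form it concerns a single plane rather than the whole frame.

\begin{Def}
A decomposable bivector $\sigma$ is called admissible if
$\cR\sigma\ne0$ and $\cR\sigma\wedge\sigma=0$.
\end{Def}

\begin{lem}\label{lin}
Let $\sigma=x\wedge y$ and $X$ be nonzero bivectors with
$X\wedge\sigma=0$. Then one of the following holds.
\begin{itemize}
\item[1)] $X$ has rank two, and $\im X$ contains a nonzero vector of the
plane of $\sigma$.
\item[2)] $X$ has rank four, and $x,y\in\im X$. Write
$X=a\omega_1+b\omega_2$, where $a\ge b>0$ and $\omega_1,\omega_2$ are the
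unit bivectors of orthogonal oriented planes $E_1,E_2$. Then, for some
$c\in\mathbb R$ and $\tau\in E_1\wedge E_2$,
\begin{equation}\label{sig}
\sigma=c(a\omega_1-b\omega_2)+\tau,\qquad
\la X,\sigma\ra=c(a^2-b^2).
\end{equation}
\end{itemize}
\end{lem}

{\it Proof.} The hypothesis means that $X=x\wedge x'+y\wedge y'$ for some
$x',y'$. If the rank is two, then $X$ and $\sigma$ are decomposable with
zero product, so their planes meet. Otherwise $x,x',y,y'$ form a basis of
$\im X$. Then $\sigma=s_1\omega_1+s_2\omega_2+\tau$, and
$X\wedge\sigma=0$ reads $as_2+bs_1=0$. q.e.d.

\begin{lem}\label{proj}
Let (\ref{diag}) be locally symmetric, let $V$ be the tangent space of a
factor, and let $v_i$ be the orthogonal projection of $e_i$ to $V$. Then
each $\sigma_{ij}=v_i\wedge v_j$ is either admissible or annihilated by
$\cR$. Moreover, for every operator $A$ on $\Lambda^2V$,
\begin{equation}\label{trace}
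\sum_{i<j}\la A\sigma_{ij},\sigma_{ij}\ra=\tr A .
\end{equation}
In particular, every factor has an admissible bivector.
\end{lem}

{\it Proof.} The projection to $V$ induces a homomorphism of exterior
algebras that commutes with $\cR$. Apply it to (\ref{wedge}). The
$\sigma_{ij}$ are the projections of an orthonormal basis, so they
satisfy (\ref{trace}) and span $\Lambda^2V$. Finally, $\cR\ne0$ on
$\Lambda^2V$. q.e.d.

\section{Admissible bivectors of irreducible\\ symmetric spaces}

\begin{prop}\label{adm}
Let $\sigma$ be an admissible bivector of an irreducible symmetric space
whose sectional curvature is not constant. Then $\cR\sigma$ has rank
four, and either
\begin{itemize}
\item[1)] the space is a complex space form of real dimension four, or
\item[2)] the space has dimension five and
$|\la\cR\sigma,\sigma\ra|\le\frac1{15}\,|\tr\cR|\,|\sigma|^2$.
\end{itemize}
\end{prop}

{\it Proof.} Passing to the dual space changes only the sign of $\cR$, so
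we may assume that the type is compact. Let $\fg=\fk\oplus\fp$ be the
Cartan decomposition, with an invariant scalar product extending the
metric of $\fp$. Let $\pi:\Lambda^2\fp\to\fk$ be the bracket. Then
\begin{equation}\label{pos}
\cR\sigma=\ad(\pi\sigma)|_\fp,\qquad
\la\cR\sigma,\sigma\ra=|\pi\sigma|^2 .
\end{equation}
The algebra $\fk=[\fp,\fp]$ acts on $\fp$ faithfully and irreducibly, and
$\pi$ and $\cR$ are equivariant. Put $\xi=\pi\sigma$ and $X=\cR\sigma$.
By \emph{averaging} we mean averaging over the closure of the group
$\exp(sX)$.

\smallskip
1) {\it The rank of $X$ is not two.}
Suppose that it is, and let $E=\im X$. By Lemma \ref{lin}, $E$ has an
orthonormal basis $x,y$ such that $\sigma=s_1\,x\wedge y+x\wedge z_0$ with
$z_0\perp E$. Averaging $\cR\sigma=X$ gives $s_1\cR(x\wedge y)=X$. So
$\cR(x\wedge y)$ is a nonzero multiple of $x\wedge y$.

The operator $\cR$ commutes with the rotations of $E$. Therefore it
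preserves $E\wedge E^\perp$, and for $z\perp E$
$$\cR(x\wedge z)=x\wedge Az+y\wedge Bz,\qquad
\cR(y\wedge z)=y\wedge Az-x\wedge Bz,$$
where $A$ and $B$ are operators on $E^\perp$. Since $\cR$ is symmetric,
$B$ is skew-symmetric. For $z,w\perp E$ the Bianchi identity gives
$$2\la Bz,w\ra=\la\cR(x\wedge y),z\wedge w\ra=0 .$$
Identify $\fk$ with $\im\cR$. We have shown that the projection of $\fk$
to $E\wedge E^\perp$ is $E\wedge\im A$, and that this space lies in
$\fk$. Put $L=E\oplus\im A$. Then $\fk x\subset L$. Also
$\mathfrak{so}(L)\subset\fk$, since $x\wedge y$ and $E\wedge\im A$
generate $\mathfrak{so}(L)$. For $h\in SO(L)$ we obtain
$\fk hx=h\fk x\subset L$, so $L$ is invariant. Hence $L=\fp$ and
$\fk=\mathfrak{so}(\fp)$. The curvature is then constant, contrary to
the hypothesis.

\smallskip
2) {\it Two distinguished weights.}
We use the notation of Lemma \ref{lin}. Formulas (\ref{sig}) and
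(\ref{pos}) give $c(a^2-b^2)=|\xi|^2>0$, so $a>b$ and $c>0$. Choose a
maximal abelian subalgebra $\ft\subset\fk$ containing $\xi$. Since
$a\ne b$, it preserves $E_1$ and $E_2$. So $\lambda=\pi\omega_1$ and
$\mu=\pi\omega_2$ commute with $\ft$, and therefore belong to $\ft$. An
element $\eta\in\ft$ acts on $E_1\oplus E_2$ as
$\la\lambda,\eta\ra\omega_1+\la\mu,\eta\ra\omega_2$. Thus the weights of
$\ft$ on this space are $\pm\lambda,\pm\mu$, and
$$\la\lambda,\xi\ra=a,\qquad \la\mu,\xi\ra=b .$$
Averaging annihilates $\tau$, whose frequencies are $a\pm b\ne0$. Hence
$\xi=c(a\lambda-b\mu)$. Substituting this into the last two equations and
eliminating $c$, we find
\begin{equation}\label{ab}
(a^2+b^2)\la\lambda,\mu\ra=ab\,(|\lambda|^2+|\mu|^2).
\end{equation}
In particular $\la\lambda,\mu\ra>0$.

Let $z$ be a vector of nonzero weight $\nu$ in $\fk_{\mathbb C}$ or in
$\fp_{\mathbb C}$. Then $[z,\bar z]$ lies in $\ft_{\mathbb C}$ and is a
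nonzero multiple of $\nu$. So $z,\bar z,\nu$ span a copy of
$\mathfrak{sl}_2$. Consequently, for every weight $\kappa$ of $\ft$ on
$\fg_{\mathbb C}$:
\begin{itemize}
\item[(a)] $2\la\kappa,\nu\ra/|\nu|^2$ is an integer;
\item[(b)] if $\la\kappa,\nu\ra>0$, then $\ad\bar z$ is injective on the
weight space of $\kappa$.
\end{itemize}

\smallskip
3) {\it The weights on $\ker X$ are orthogonal to
$\ft_1={\rm span}(\lambda,\mu)$.}
Such a weight $\nu$ is orthogonal to $\xi$. If $\lambda$ and $\mu$ are
proportional, there is nothing more to prove. Otherwise the positive
integers $2\la\lambda,\mu\ra/|\lambda|^2$ and
$2\la\lambda,\mu\ra/|\mu|^2$ have product less than four. So they are $1$
and $k$ in some order, with $k\le3$. By (\ref{ab}),
$$\frac ab+\frac ba=2+\frac2k\in\Big\{4,\ 3,\ \frac83\Big\}.$$
In all three cases $a/b$ is irrational. The equation
$a\la\nu,\lambda\ra=b\la\nu,\mu\ra$ and property (a) now give
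$\la\nu,\lambda\ra=\la\nu,\mu\ra=0$.

\smallskip
4) {\it The weights on $\ker X$ are zero.}
Each root of $\fk$ is a sum of two weights of $\fp$, because
$\fk=[\fp,\fp]$. Suppose that a root lies outside
$\ft_1\cup\ft_1^\perp$. Up to sign it is $\lambda+\nu$ or $\mu+\nu$, with
$0\ne\nu\perp\ft_1$. Its scalar products with $\lambda$ and $\mu$ are
positive. By (b), $\mu-\lambda-\nu$ or $\lambda-\mu-\nu$ is then a weight
of $\fp$. This contradicts step 3, since $\lambda\ne\mu$.

So all weights of $\fg_{\mathbb C}$ lie in $\ft_1\cup\ft_1^\perp$.
Consider the subalgebra generated by the weight spaces with nonzero
weights in $\ft_1$. It is normalized by the zero weight space, and it
commutes with the weight spaces that have nonzero weights in
$\ft_1^\perp$. Thus it is an ideal. Its intersection with $\fp$ is
$\fk$-invariant and contains $E_1$, so it equals $\fp$. All weights of
this ideal lie in $\ft_1$. By step 3, $\ft$ acts trivially on $\ker X$.
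Faithfulness gives $\ft=\ft_1$.

\smallskip
5) {\it The case of independent $\lambda,\mu$.}
Neither $\lambda$ nor $\mu$ is a root of $\fk$, for otherwise (b) would
make $\lambda-\mu$ a weight of $\fp$. Therefore $\fk$ annihilates the
zero weight space $\ker X$, which must be zero. So $\dim\fp=4$. The
simply connected irreducible symmetric spaces of compact type in this
dimension are $S^4$ and $\mathbb CP^2$, and we obtain the first
alternative.

\smallskip
6) {\it The case of proportional $\lambda,\mu$.}
Here $\mu=(b/a)\lambda$, and $2b/a$ is an integer by (a). So $a=2b$ and
$\lambda=2\mu$. The algebra $\fk$ has rank one and acts irreducibly. Its
nonzero weights on $\fp$ are $\pm\mu,\pm2\mu$, each of multiplicity one.
Hence $\fk=\mathfrak{so}(3)$ and $\dim\fp=5$. By Schur's lemma $\cR$ is
scalar on its three-dimensional image. Since
$$\cR(2\omega_1+\omega_2)=5\ad\mu=5|\mu|^2(2\omega_1+\omega_2),$$
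we have $\tr\cR=15|\mu|^2$. On the other hand, $\xi=3cb\,\mu$ and
$$3cb=\la\omega_1-\omega_2,\sigma\ra\le|\sigma|,$$
because $\sigma$ is decomposable and $\omega_1-\omega_2$ has operator
norm one. Thus $\la\cR\sigma,\sigma\ra=|\xi|^2\le|\mu|^2|\sigma|^2$.
q.e.d.

\section{Symmetric spaces with orthogonal coordinates}\label{s5}

The first alternative of Proposition \ref{adm} is excluded by the Lam\'e
equations. The next lemma is known \cite{GM,BDMN}, and the relation
$J_{ij}^2=1/3$ in its proof comes from \cite{GM}. We include the short
argument.

\begin{lem}\label{cp2}
A nonflat complex space form of real dimension four has no orthogonal
coordinates.
\end{lem}

{\it Proof.} For a constant $\varepsilon\ne0$,
$$R(x,y)z=\varepsilon\big(\la y,z\ra x-\la x,z\ra y+\la Jy,z\ra Jx
-\la Jx,z\ra Jy-2\la Jx,y\ra Jz\big).$$
Suppose that orthogonal coordinates exist, and put
$J_{ij}=\la Je_i,e_j\ra$. For distinct $i,j,k,l$ the Pfaffian
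$P=J_{ij}J_{kl}-J_{ik}J_{jl}+J_{il}J_{jk}$ equals $\pm1$, and
$J_{kl}=PJ_{ij}$. Condition (\ref{wedge}) reads $P=3J_{ij}J_{kl}$. Hence
$J_{ij}^2=1/3$ for all $i\ne j$, and the $J_{ij}$ are constant.

Since $\nabla J=0$, for distinct $i,j,k$ we have
$0=e_k(J_{ij})=\gamma_{ik}J_{kj}+\gamma_{jk}J_{ik}$. So
$\gamma_{ik}=c_kJ_{ik}$ for certain functions $c_k$. Under this
reduction, (\ref{lame}) becomes
$$J_{ik}^{-1}e_i(c_k)+c_k^2+3\varepsilon=3c_ic_kJ_{ji}J_{jk}.$$
Fix $i\ne k$. The left side does not depend on $j$. For the two possible
values of $j$, the nonzero numbers $J_{ji}J_{jk}$ are opposite, because
the matrix $J$ is orthogonal. So both sides vanish. From $c_1c_2=0$ it
follows that some $c_k$ vanishes on an open set. There the left side
equals $3\varepsilon\ne0$, a contradiction. q.e.d.

\medskip
{\it Proof of Theorem \ref{tA}.} Conditions 1) and 2) are equivalent by
Theorem \ref{tM}. Real space forms are conformally flat, so 3) implies
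1).

Assume 1), and let $V$ be the tangent space of a factor of nonconstant
curvature. By Lemma \ref{proj} and Proposition \ref{adm}, $\dim V$ is $4$
or $5$. Let $\cR_V$ be the curvature operator of this factor. Its trace
is nonzero. If $\dim V=5$, then (\ref{trace}) gives the contradiction
$$|\tr\cR_V|\le\frac1{15}|\tr\cR_V|\sum_{i<j}|\sigma_{ij}|^2
=\frac{10}{15}|\tr\cR_V| .$$

Let $\dim V=4$, and suppose that $v_i\ne0$. The Ricci tensor of the
factor is definite, so $\cR\sigma_{ij}\ne0$ for some $j$. By Proposition
\ref{adm} this operator has rank four. It is a direct summand of
$\cR(e_i\wedge e_j)$, whose rank is at most four by Lemma \ref{lin}. So
the image of $\cR(e_i\wedge e_j)$ is $V$, and the same lemma gives
$e_i\in V$. Thus $V$ is spanned by four of the $e_i$, and by continuity
their indices are locally constant. The corresponding coordinates
restrict to orthogonal coordinates on the factor. This contradicts Lemma
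\ref{cp2}. q.e.d.

\section{Equations for separable metrics}\label{s6}

A Killing tensor is a homogeneous polynomial in the momenta that is a
first integral of the geodesic flow.

\begin{lem}\label{sep}
If a nonflat metric has separating coordinates, then on some open set
\begin{equation}\label{block}
g=\sum_aH_a(x)^2(dx^a)^2+
\sum_{\alpha,\beta}G_{\alpha\beta}(x)\,dt^\alpha dt^\beta,
\end{equation}
with the following properties.
\begin{itemize}
\item[1)] For $a\ne b$ the matrix $U=G^{-1}$ satisfies
\begin{equation}\label{lc}
\pa_a\pa_bU+2(\pa_b\ln H_a)\,\pa_aU+2(\pa_a\ln H_b)\,\pa_bU=0 .
\end{equation}
\item[2)] Let $I$ be a function, polynomial in the momenta, that Poisson
commutes with all local Killing tensors of degree one and two. Then, for
each $a$, the derivative $\pa I/\pa p_a$ vanishes on the hyperplane
$p_a=0$.
\end{itemize}
\end{lem}

{\it Proof.} Take the coordinates of Theorem \ref{tB} and put
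$\Psi=\Phi^{-1}$. Then (\ref{block}) holds with
$H_a^{-2}=\phi_a:=\Psi_{1a}$. Differentiation of (\ref{st}) gives
$$\frac{\pa F_b}{\pa p_a}=2\Psi_{ba}p_a,\qquad \pa_aF_b=\Psi_{ba}Q_a,$$
where
$Q_a=\sum_{\alpha,\beta}(C_a^{\alpha\beta})'q_\alpha q_\beta
-\sum_c\Phi_{ac}'F_c$. Therefore a function $I$ independent of $t$
commutes with all the $F_b$ if and only if
\begin{equation}\label{Z}
2p_a\,\pa_aI=Q_a\,\frac{\pa I}{\pa p_a}\qquad\hbox{for all }a .
\end{equation}
This holds for $I=F_1$, so the $F_b$ are Killing tensors. So are the
$q_\alpha$.

For $a\ne b$ put $\kappa_{ab}=-\sum_c\Phi'_{ac}\Psi_{cb}$. Then
$\pa_bQ_a=\kappa_{ab}Q_b$, and $\kappa_{ab}$ is the coefficient of
$p_b^2$ in $Q_a$. From $\pa_aF_1=\phi_aQ_a$ we get
$\pa_a\phi_b=\phi_a\kappa_{ab}$, and then the classical equation of
Levi-Civita,
\begin{equation}\label{lc2}
\pa_a\pa_bF_1=(\pa_b\ln\phi_a)\,\pa_aF_1+(\pa_a\ln\phi_b)\,\pa_bF_1 .
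\end{equation}

Shrink the domain so that, for each $a$, the quadratic form
$Q_a|_{p_a=0}$ is nonzero either at every point or at no point. In the
second case $Q_a$ is a multiple of $p_a^2$. Then $\phi_a$ is the only
coefficient of $F_1$ that can depend on $x^a$, and (\ref{lc2}) gives
$\pa_a\pa_b\ln\phi_a=0$ for all $b\ne a$. After a change of $x^a$ alone,
the metric does not depend on $x^a$. We move all such variables to the
group $t$.

For the remaining variables, (\ref{lc2}) gives (\ref{lc}). A function $I$
as in 2) is independent of the original variables $t$ and satisfies
(\ref{Z}). Put $p_a=0$ in (\ref{Z}) and divide by the nonzero polynomial
$Q_a|_{p_a=0}$. q.e.d.

\medskip
We next derive the analogue of (\ref{lame}) for the block $G$. Put
$e_a=H_a^{-1}\pa_a$ and $\gamma_{ab}=e_a(\ln H_b)$. Let $D$ be the
distribution spanned by the fields $\pa/\pa t^\alpha$. The formula
$S_a\zeta=\nabla_\zeta e_a$ defines self-adjoint operators on $D$. In the
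basis $\pa/\pa t^\alpha$ their matrices are $\frac12G^{-1}e_a(G)$. For
$\zeta\in D$ put $T_{ab}\zeta=R(\zeta,e_a)e_b$.

\begin{lem}\label{red}
Let $a\ne b$, $A=S_a-\gamma_{ab}$ and $B=S_b-\gamma_{ba}$. Then
\begin{equation}\label{AB}
AB+2BA=3\gamma_{ab}\gamma_{ba}-T_{ab}.
\end{equation}
\end{lem}

{\it Proof.} We have $\nabla_{e_a}e_b=\gamma_{ba}e_a$ and
$[\pa/\pa t^\alpha,e_a]=0$. So, in matrix form,
$$T_{ab}=\gamma_{ba}S_a-e_a(S_b)-S_aS_b .$$
Equation (\ref{lc}) reads
$e_ae_bU+3\gamma_{ab}e_bU+2\gamma_{ba}e_aU=0$. Since $e_aU=-2S_aU$, this
is equivalent to
$$e_a(S_b)=2S_bS_a-3\gamma_{ab}S_b-2\gamma_{ba}S_a .$$
Eliminating $e_a(S_b)$ gives (\ref{AB}). q.e.d.

\section{Killing tensors and factors of higher rank}

Let $M_1$ be a factor of a locally symmetric space $M$. Denote by
$\fg=\fk\oplus\fp$ its Cartan decomposition, by $K$ its connected
isotropy group, and by $V\subset TM$ the corresponding parallel
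distribution. A $K$-invariant polynomial $I$ on $\fp$, composed with the
projection to $V$, defines a function on $TM$ that is invariant under
parallel transport. We denote it by $I$ as well.

The next proof uses the polynomial behaviour of Killing tensors along
flats. A related argument for Riemannian products is due to Matveev and
Nikolayevsky \cite{MN}.

\begin{lem}\label{comm}
The function $I$ Poisson commutes with every local Killing tensor $F$ of
$M$.
\end{lem}

{\it Proof.} Fix $o\in M$ and $p\in T_oM$. Let $p'$ be the projection of
$p$ to $\fp=V_o$, and let $\xi\in\fp$ be the gradient of $I$ at $p'$.
Transport $p$ in parallel along $\exp(s\xi)$, and let $f(s)$ be the value
of $F$ on the resulting vector. In normal coordinates at $o$ we see that
$\{I,F\}(o,p)=\pm f'(0)$.

The invariance of $I$ gives $\la\xi,[\fk,p']\ra=0$, that is,
$[\xi,p']=0$. So $\xi$ and $p$ are tangent to a flat totally geodesic
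submanifold. The restriction of $F$ to it is a Killing tensor of a
Euclidean space, and therefore has polynomial coefficients. Thus $f$ is a
polynomial.

The germs at $o$ of Killing tensors of a given degree form a
finite-dimensional representation of the semisimple algebra $\fg$. Since
$\ad\xi$ is semisimple, $\xi$ is diagonalizable over $\mathbb C$ in this
representation. The flow of $\xi$ induces the parallel transport along
$\exp(s\xi)$. Consequently $f^{(j)}(0)=\sum_\nu c_\nu\nu^j$ for all
$j\ge1$, where $\nu$ runs over finitely many distinct nonzero numbers.
These sums vanish for large $j$. So all the $c_\nu$ vanish, and
$f'(0)=0$. q.e.d.

\begin{prop}\label{rank}
Let $M$ have separating coordinates, and take the coordinates of Lemma
\ref{sep}. Then each $e_a$ lies in $V$ or is orthogonal to $V$, at least
one $e_a$ lies in $V$, and $M_1$ has rank one.
\end{prop}

{\it Proof.} By Lemmas \ref{sep} and \ref{comm}, every invariant
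polynomial $I$ satisfies
\begin{equation}\label{grad}
\la{\rm grad}\,I(p),e_a\ra=0\qquad\hbox{whenever }p\perp e_a .
\end{equation}
For $I=|p'|^2$ this says that $e_a$ is an eigenvector of the projection
to $V$, which is the first assertion.

Suppose that every $e_a$ is orthogonal to $V$. The Killing fields of $M$
split along the factors. The $V$-components of the fields
$\pa/\pa t^\alpha$ are then commuting Killing fields of $M_1$ that span
its tangent space. This makes $M_1$ flat, a contradiction.

Now let $e=e_a\in\fp$. Property (\ref{grad}) holds for every vector $ke$
with $k\in K$. Let $\fa\subset\fp$ be a maximal abelian subspace
containing $e$, and let ${\rm pr}$ be the orthogonal projection to $\fa$.
We use two standard theorems; see \cite{H2,Ko}.
\begin{itemize}
\item At a regular point of $\fa$, the gradients of the invariant
polynomials span $\fa$ (Chevalley).
\item The set ${\rm pr}(Ke)$ is the convex hull of the Weyl group orbit
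of $e$ (Kostant).
\end{itemize}
The Weyl group acts irreducibly on $\fa$, so this convex hull has
interior points. If $\dim\fa\ge2$, it contains a nonzero vector
$v={\rm pr}(ke)$ that is not proportional to any restricted root. The
hyperplane $v^\perp\subset\fa$ then contains a regular vector $p$. We
have $p\perp ke$, so (\ref{grad}) gives $\fa\perp ke$. Thus $v=0$, a
contradiction. q.e.d.

\section{Quaternionic and octonionic factors}\label{s8}

\begin{prop}\label{quat}
A locally symmetric space with separating coordinates has no factor
homothetic to $\mathbb HP^k$ with $k\ge2$, to $\mathbb OP^2$, or to the
noncompact dual of one of these spaces.
\end{prop}

{\it Proof.} Let $M_1$ be such a factor. Put $d=4$ in the quaternionic
case and $d=8$ in the octonionic case. We work in the coordinates
(\ref{block}) at a point with $t=0$. By Proposition \ref{rank},
$V=L\oplus D_1$, where $L\ne0$ is spanned by some of the $e_a$ and
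$D_1=V\cap D$. The isometry $t\mapsto-t$ preserves $V$. So $L$ is tangent
to a component $\Sigma$ of the fixed set of an involutive isometry of
$M_1$. The $x^a$ with $e_a\in V$ are orthogonal coordinates on $\Sigma$.
This passage to a totally geodesic submanifold is also used in
\cite{BDMN}.

By Leung's classification \cite{L}, such components of positive dimension
are $\mathbb HP^l$ and $\mathbb CP^k$ in $\mathbb HP^k$, and
$\mathbb OP^1$, $\mathbb HP^2$ and $\mathbb OP^2$ in $\mathbb OP^2$. In
the noncompact spaces they are the duals of these. Theorem \ref{tA}
leaves only the quaternionic or octonionic line. So we may assume that
$e_1,\dots,e_d$ is a basis of $L$.

We recall the curvature along such a line. Let the sectional curvature of
$M_1$ range between $\varepsilon$ and $4\varepsilon$. Then on
$D_1\ne0$ we have
$$T_{1b}=\varepsilon I_b,\qquad b=2,\dots,d,$$
where the $I_b$ are skew-symmetric and
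\begin{equation}\label{cliff}
I_b^2=-1,\qquad I_2I_3\cdots I_d=\pm1 .
\end{equation}
For $d=4$, with quaternionic structure $J_1,J_2,J_3$, one has
$I_b=\sum_s\la J_se_1,e_b\ra J_s$. For $d=8$, the space $D_1$ is a
half-spin module of $\mathfrak{so}(L)$, and $I_b$ is, up to sign,
Clifford multiplication by $e_1e_b$.

The fields $e_1,\dots,e_d$ are sections of the parallel distribution $V$,
so $S_1,\dots,S_d$ preserve $D_1$. Restrict (\ref{AB}), with $a=1$, to
$D_1$. This equation and its adjoint give
$$AB=\gamma_{1b}\gamma_{b1}+\varepsilon I_b,\qquad
BA=\gamma_{1b}\gamma_{b1}-\varepsilon I_b .$$
In particular $A$ is invertible. Comparing $(AB)A$ with $A(BA)$, we find
$I_bA=-AI_b$, and hence $\tr A=0$. So $A=S_1-\gamma_{1b}$ is the
trace-free part of $S_1|_{D_1}$, and it does not depend on $b$. It
therefore anticommutes with each of $I_2,\dots,I_d$. Their number is odd,
so $A$ anticommutes with their product. By (\ref{cliff}) we get $A=0$,
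which contradicts invertibility. q.e.d.

\medskip
{\it Proof of Theorem \ref{tS}.} Suppose that separating coordinates
exist. By Proposition \ref{rank} every factor has rank one. By
Proposition \ref{quat} it is a real or complex space form.

The converse is classical \cite{K,BKW1,BKW2}. Real space forms are
separable in polar coordinates. For $\mathbb CP^k$ the Hamiltonian is
that of the sphere $\sum_{j=0}^kr_j^2=1$ with the potential
$\sum_jq_j^2/r_j^2$, where $\sum_jq_j=0$, and it separates in spherical
coordinates. For $\mathbb CH^k$, horospherical coordinates give the
separable Hamiltonian
$$p_r^2+e^{-2r}\sum_{j=1}^{k-1}\big(p_j^2+(q_j-2x^jq_0)^2\big)
+e^{-4r}q_0^2 .$$
Finally, a product of separating systems is separating. q.e.d.

\section{Metrics that are not symmetric\\ or not positive definite}

Lemma \ref{lin} also extends the result of \cite{GM} on $\mathbb HP^k$
beyond symmetric spaces.

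\begin{prop}
A quaternionic K\"ahler manifold of dimension at least eight with nonzero
scalar curvature has no orthogonal coordinates.
\end{prop}

{\it Proof.} By \cite[Chapter 14]{Be},
$\cR(x\wedge y)=A+\kappa\sum_s\la J_sx,y\ra J_s$, where $A$ commutes with
the $J_s$ and $\kappa\ne0$ is a constant. Suppose that orthogonal
coordinates exist. Choose $\sigma=e_i\wedge e_j$ for which the sum is
nonzero. Rotate the $J_s$ so that $X=\cR\sigma=A+hJ_1$, where
$h=\kappa\la J_1e_i,e_j\ra\ne0$.

The subspace $J_2\ker X$ is $J_1$-invariant, and $X=2hJ_1$ on it. So it
lies in $\im X$. By Lemma \ref{lin} the rank of $X$ is at most four.
Hence the rank equals four, and $X=2hJ_1$ on $\im X$, which contains
$e_i$ and $e_j$. Thus $a=b$ in (\ref{sig}), and $\la X,\sigma\ra=0$. But
$\la X,\sigma\ra=2h\la J_1e_i,e_j\ra\ne0$. q.e.d.

\medskip
Positive definiteness cannot be dropped from Theorems \ref{tA} and
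\ref{tS}.

\begin{ex}
{\rm For nonzero constants $k_i$, the Cahen--Wallach metric
$$dz^2-ds^2+\sum_ie^{2k_i(z+s)}(dy^i)^2$$
is locally symmetric and diagonal. The coordinates $z+s$, $z-s$, $y^i$
are separating, since all but the first are ignorable. The Ricci operator
is nilpotent and nonzero, so the metric is not a product of real and
complex space forms.}
\end{ex}

\end{document}
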